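\documentclass[11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\todistr}{\to_{\text{\rm\tiny distr}}}
\newcommand{\toweak}{\to_{\text{\rm\tiny w}}}

\allowdisplaybreaks

\title{Optimal weights in the functional central limit theorem\\ for pattern frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The pattern frequencies of a sample from a two-dimensional copula form a stochastic process
indexed by all finite permutations. Baringhaus and Gr\"ubel proved that this process is
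asymptotically Gaussian in an $\ell^2$-space where patterns of length $k$ have weight
proportional to $k!^{-2}2^{-k}$. We determine all length-dependent weights for which this
conclusion is true. It holds for all convergent sequences of copulas if and only if the Ces\`aro
means of the weights tend to zero. We also give a necessary and sufficient condition for each
individual limit copula. Unless that copula is a shuffle with at most three segments, the
condition is that the weights are $o(k)$. The rank of the Gaussian limit is found for every
copula; in particular, the limit vanishes only at the two Fr\'echet--Hoeffding bounds. The results
extend to supremum norms and mixed norms. The main tools are two anti-concentration bounds for
patterns and a maximal inequality that is uniform in the copula and the sample size.

\medskip\noindent
\emph{Keywords:} Anti-concentration; copula; functional central limit theorem; goodness-of-fit
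test; maximal inequality; permuton; random permutation; shuffle.
\end{abstract}

\section{Introduction}\label{sec:intro}

The ranks of $n$ independent observations from a two-dimensional copula $C$ define a random
permutation $\Pi_n$, and each subsample of size $k$ defines a pattern of length $k$ in $\Pi_n$. The
relative frequency $T_n(\sigma)$ of a pattern $\sigma$ is an unbiased estimator of its probability
$C^\bS(\sigma)$. These probabilities determine $C$. This fact belongs to the limit theory for
permutations of Hoppen et al.~\cite{Hopp}, where copulas now go by the name of permutons;
see~\cite{BFW} for a recent survey.

For finitely many patterns the joint asymptotic normality of the frequencies follows from
Hoeffding's theory of $U$-statistics~\cite{Hoeff48}. Janson, Nakamura and Zeilberger~\cite{JNZ}
analyzed the covariance structure in the independence case, and F\'eray, M\'eliot and
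Nikeghbali~\cite{FMN} obtained quantitative refinements for general permutons. Baringhaus and
Gr\"ubel~\cite{BG} considered all patterns at once. Their functional central limit theorem concerns
the processes
\[
   \sigma\;\mapsto\; \sqrt{n}\,|\sigma|^{-1}\bigl(T_n(\sigma)-C_n^\bS(\sigma)\bigr)
\]
for samples from copulas $C_n$ that converge to some $C$, and it leads to consistent tests for
several nonparametric hypotheses. The convergence takes place in a weighted $\ell^2$-space, with
weight proportional to $k!^{-2}2^{-k}$ for each pattern of length~$k$. As far as we know, no
stronger topology has been obtained. The tests in~\cite{BG} further require a nondegenerate
limit process, which is verified there for the independence copula and for a class of delay
copulas.

We show that the factorial decay can be dispensed with, and we find the exact conditions that
replace it. For weights that depend on the length of the pattern, the conclusion
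of~\cite[Theorem~2]{BG} holds for all $C_n$ and $C$ if and only if the weights converge to zero in
the Ces\`aro sense. The worst limit copulas are the two Fr\'echet--Hoeffding bounds. At every other
copula the theorem holds in the unweighted $\ell^2$-space, and the weights may even grow. The
admissible growth depends on $C$ only through the rank of the limit process. This rank is
$d<\infty$ if $C$ is a shuffle made of $d+1$ disjoint line segments, and it is infinite for all
other copulas. We obtain a necessary and sufficient condition for each value of the rank. From rank
three onwards it says that the weights are $o(k)$. The same method applies to the other two norms
that appear in~\cite{BG}, a weighted supremum and a weighted sum of maxima, and for both it gives
the exact condition for the theorem to hold at all copulas.

Individual $U$-statistics of growing order have been studied by several authors; see
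e.g.~\cite{DR,Minsker}. Here all orders $k\le n$ have to be controlled simultaneously. The
classical variance bound, summed over the patterns of a given length, already shows that weights
$k^{-\epsilon}$ are admissible. For sharp conditions one needs to know that a long pattern is
unlikely to be hit, unless it is almost monotone. We prove two deterministic statements of this
kind. The first is a permutation counterpart, with a polynomial rate, of Ueltzen's
description~\cite{Ueltzen} of the graphs with high inducibility. The second adapts the chain
argument of Erd\H{o}s~\cite{Erdos} for the Littlewood--Offord problem, with random chains as
in~\cite{Lubell}. A different measure for the spread of the pattern distribution, its Shannon
entropy, has been investigated by Maga~\cite{Maga}.

Section~\ref{sec:basic} contains the notation and some standard tools. In Section~\ref{sec:FCLT} we
prove the maximal inequality and characterize the weights that work for all copulas. The rank of
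the limit is determined in Section~\ref{sec:rank}, and this is used in Section~\ref{sec:local} to
treat a given limit copula. Consequences for tests are noted in Section~\ref{sec:tests}.

\section{Basic concepts and notation}\label{sec:basic}

Our notation is close to that of~\cite{BG}. We write $\bS_k$ for the permutations of length $k$,
$\bS$ for the union of these sets, and $|\sigma|$ for the length of $\sigma$. A finite subset of
the plane without ties in either coordinate has a \emph{pattern}, the permutation that lists the
ranks of the second coordinates from left to right. A permutation $\pi$ is identified with the set
of points $(i,\pi(i))$. For $\sigma\in\bS_k$ and $|\pi|\ge k$ let $t(\pi,\sigma)$ be the
probability that a uniformly chosen $k$-subset of $\pi$ has pattern $\sigma$. Choosing the subset in
two stages gives
\begin{equation}\label{eq:CK}
   t(\pi,\sigma)=\sum_{\tau\in\bS_l}t(\pi,\tau)\,t(\tau,\sigma),\qquad |\sigma|\le l\le|\pi|.
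\end{equation}

A copula $C$ is the distribution function of a probability measure $\mu_C$ on $[0,1]^2$ with
uniform marginals, and $C_n\toweak C$ means that these measures converge weakly. The
Fr\'echet--Hoeffding bounds are $C^+(u,v)=\min\{u,v\}$ and $C^-(u,v)=\max\{u+v-1,0\}$. For
independent $Z_1,Z_2,\ldots$ with distribution $\mu_C$ let $\Pi_n$ be the pattern of
$\{Z_1,\ldots,Z_n\}$, and put
\[
   T_n(\sigma):=t(\Pi_n,\sigma),\qquad C^\bS(\sigma):=\bP(\Pi_k=\sigma)=ET_n(\sigma),
   \qquad \sigma\in\bS_k,\ k\le n.
\]
Let $h_\sigma(z_1,\ldots,z_k)$ be $1$ if the arguments have no ties and pattern $\sigma$, and $0$
otherwise. We define
\[
   g_\sigma(z):=Eh_\sigma(z,Z_2,\ldots,Z_k),\qquad
   \rho_C(\sigma,\tau):=\cov\bigl(g_\sigma(Z_1),g_\tau(Z_1)\bigr),
\]
and denote by $W_C$ a centered Gaussian process on $\bS$ with covariance function $\rho_C$. If the
sample of size $n$ is taken from a copula $C_n$ then
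\[
   W_n(\sigma):=\sqrt n\,|\sigma|^{-1}\bigl(T_n(\sigma)-C_n^\bS(\sigma)\bigr)
   \quad\text{for }|\sigma|\le n,
\]
and $W_n(\sigma):=0$ for $|\sigma|>n$. For $f:\bS\to\bR$ let
$R_mf(\sigma):=f(\sigma)1(|\sigma|>m)$. The process truncated at length $k$ is
$W_{n,k}:=W_n-R_kW_n$.

Throughout, $1\le p\le\infty$ and $2\le q\le\infty$, and $(w_k)_{k\in\bN}$ is a sequence of positive
numbers. We write $|f|_{k,q}$ for the $\ell^q$-norm of $(f(\sigma))_{\sigma\in\bS_k}$ and put
\[
   \|f\|:=\bigl\|\bigl(w_k\,|f|_{k,q}\bigr)_{k\in\bN}\bigr\|_p,\qquad
   \bB:=\Bigl\{f\in\bR^\bS:\ \lim_{m\to\infty}\|R_mf\|=0\Bigr\}.
\]
This is a separable Banach space. In the \emph{Hilbert case} $p=q=2$ it is the $\ell^2$-space with
weight $w_{|\sigma|}^2$ at $\sigma$. For $p=q=\infty$ it is a weighted $c_0$-space as
in~\cite[Section~4.4]{BG}, and $p=1$, $q=\infty$ gives the norm suggested
in~\cite[Remark~3\,(c)]{BG}.

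We say that \emph{the limit theorem holds at $C$} if $W_C\in\bB$ almost surely and
\begin{equation}\label{eq:FCLT}
   W_{n,k_n}\todistr W_C\quad\text{in }\bB
\end{equation}
whenever $C_n\toweak C$, $k_n\le n$ and $k_n\to\infty$. In these terms, \cite[Theorem~2]{BG} states
that the limit theorem holds at every $C$ if $p=q=2$ and $w_k^2$ is proportional to
$k!^{-2}2^{-k}$. From this result we use only the convergence of the finite-dimensional
distributions of $W_n$ to those of~$W_C$.

\begin{lemma}\label{lem:tail}
Let $C_n\toweak C$, $k_n\le n$ and $k_n\to\infty$. Then $W_C\in\bB$ almost surely
and~\eqref{eq:FCLT} holds if and only if
\begin{equation}\label{eq:tail}
   \lim_{m\to\infty}\,\limsup_{n\to\infty}\,\bP\bigl(\|R_mW_{n,k_n}\|\ge\epsilon\bigr)=0
   \quad\text{for all }\epsilon>0.
\end{equation}
\end{lemma}

\begin{proof}
Under~\eqref{eq:FCLT} the upper limit is at most $\bP(\|R_mW_C\|\ge\epsilon)$, which tends to $0$.
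Conversely, finite-dimensional convergence gives
$\bP(\|(R_m-R_l)W_C\|>\epsilon)\le\liminf_n\bP(\|R_mW_{n,k_n}\|\ge \epsilon)$ for $l>m$. Letting
$l\to\infty$ we see that~\eqref{eq:tail} implies $\|R_mW_C\|\to0$ in probability, and by
monotonicity almost surely. Now~\eqref{eq:FCLT} follows from the usual approximation
theorem~\cite[Theorem~3.2]{Bill}.
\end{proof}

Truncation can only decrease the norm in~\eqref{eq:tail}, so it is enough to consider $k_n=n$ when
verifying the limit theorem. Also, \eqref{eq:tail} with $k_n=n$ implies that
$\|R_{m_n}W_n\|\to0$ in probability whenever $m_n\to\infty$. The quantities that we have to control
are
\[
   Y_{n,k}:=\sqrt k\,|W_n|_{k,q}=\sqrt{n/k}\;\bigl|T_n-C_n^\bS\bigr|_{k,q},\qquad k\le n,
\]
with $Y_{n,k}:=0$ for $k>n$.

We will use Hoeffding's averaging device~\cite[Section~5]{Hoeff63}. Suppose that the sample is from
$C$, let $N\le n$ and $L:=\lfloor n/N\rfloor$, and let $\pi_1,\ldots,\pi_L$ be the patterns of $L$
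disjoint subsamples of size $N$. On patterns of length at most $N$ the function $T_n$ is the average
of $L^{-1}\sum_it(\pi_i,\cdot)$ over all relabelings of the sample. Hence, for every convex function
$\Psi$ of these coordinates,
\begin{equation}\label{eq:average}
   E\,\Psi\bigl(T_n-C^\bS\bigr)\;\le\;
   E\,\Psi\Bigl(\frac1L\sum_{i=1}^L\bigl(t(\pi_i,\cdot)-C^\bS\bigr)\Bigr).
\end{equation}
The summands on the right are independent and centered.

The letters $K$ and $c$ denote positive constants whose values may change from line to line. In
this section and the next they are absolute. The binomial probabilities
$b(j;n,\theta)=\binom nj\theta^j(1-\theta)^{n-j}$ satisfy
\begin{equation}\label{eq:bin}
   b(j;n,\theta)\le \frac{K}{\sqrt{1+\max\{j,n\theta\}}}\quad\text{for }\theta\le\tfrac12,
   \qquad b(m;n,m/n)\ge \frac{c}{\sqrt m}\quad\text{for }1\le m\le n.
\end{equation}
Both follow from the familiar estimates at the mode, together with Chebyshev's inequality if
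$j>2n\theta$. Finally, if a set of size $n$ is divided into classes of sizes $n_i$, and if
$\sum_i j_i=m$, then a uniformly chosen $m$-subset has $j_i$ elements in class $i$ for all $i$ with
probability
\begin{equation}\label{eq:hyp}
   \frac{\prod_i b(j_i;n_i,m/n)}{b(m;n,m/n)}.
\end{equation}

\section{A functional central limit theorem}\label{sec:FCLT}

\subsection{Runs and pattern frequencies}

Two points of a permutation form a \emph{bond} if they are adjacent both in position and in value.
The bonds link the points into \emph{runs}, the maximal monotone stretches of consecutive positions
and consecutive values. A run may be a single point. Let $\ell(\sigma)$ be the length of a longest
run in $\sigma$, and let
\[
   s(\sigma):=|\sigma|-\ell(\sigma)+1.
\]
Thus $s(\sigma)=1$ if and only if $\sigma$ is monotone. If $H$ is a run and $A$ is a subset of
$\sigma$, then $H\cap A$ lies within a single run of the pattern of $A$. It follows that
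\begin{equation}\label{eq:smono}
   s(\tau)\le s(\sigma)\quad\text{whenever }t(\sigma,\tau)>0.
\end{equation}
We also need the following fact from~\cite[Section~3]{Homberger}, see
also~\cite[Lemma~3.2]{McS}: deleting one or the other of two points of a permutation results in
the same pattern if and only if the two points belong to the same run.

\begin{lemma}\label{lem:pack}
If $|\pi|\ge2|\sigma|$ then $t(\pi,\sigma)\le K\,s(\sigma)^{-1/5}$.
\end{lemma}

\begin{proof}
Write $k=|\sigma|$, $\ell=\ell(\sigma)$ and $s=s(\sigma)$. We may assume that $s$ exceeds a large
absolute constant. In any $\tau\in\bS_{k+1}$ the points whose deletion leaves $\sigma$ lie in one
run, and this run has at most $\ell+1$ points. By~\eqref{eq:CK} we get
$t(\pi,\sigma)\le(\ell+1)/(k+1)$, which settles the case $\ell\le ks^{-1/5}$.

Now let $\ell>ks^{-1/5}$. Then $\ell> s^{4/5}$, so that $\ell$ is large too. Put
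$m:=\lfloor k/24\rfloor$. Choose a $k$-subset $A$ of $\pi$ and then an $m$-subset $F$ of $A$, both
uniformly at random, and let $O:=A\setminus F$. Suppose that $A$ has pattern $\sigma$, and let $H$
be its leftmost longest run. At each of the two ends of $H$ we mark the end point of $H$. If this
point has a horizontal neighbor in $A\setminus H$ then we also mark the neighbor, and one point of
$A$ whose height lies strictly between the heights of these two. Such a point exists as the two do
not form a bond. At most six points are marked, so $F$ avoids them with conditional probability at
least $3/4$. In that case $H\cap O$ is a run of $O$ with the same end points as $H$.

Given $A$, the variables $J:=\#(F\cap H)$ and $m-J$ are hypergeometric with means $m\ell/k$ and
$m(s-1)/k$, and their variances do not exceed their means. By Chebyshev's inequality,
\begin{equation}\label{eq:J}
   \ell/50\le j\le\ell/2\quad\text{and}\quad m-j\ge s/50
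\end{equation}
hold for $j=J$ with conditional probability at least $3/4$. Hence the following event has
probability at least $t(\pi,\sigma)/2$: there is a run $H'$ of $O$ such that $j:=\ell-\#H'$
satisfies~\eqref{eq:J}, and exactly $j$ points of $F$ lie horizontally between the end points
of~$H'$.

To bound this probability from above we condition on $O$. There are at most $2k/\ell$ candidates
for $H'$, because $\#H'\ge\ell/2$. The set $F$ is now a uniformly chosen $m$-subset of
$\pi\setminus O$, which has at least $2m$ elements. By~\eqref{eq:bin} and~\eqref{eq:hyp} each
candidate receives its prescribed number $j$ of points with probability at most
$K(m/(j(m-j)))^{1/2}\le K(k/(\ell s))^{1/2}$. Therefore
\[
   t(\pi,\sigma)\le K\,(k/\ell)^{3/2}s^{-1/2}\le K\,s^{3/10-1/2}=K\,s^{-1/5}.\qedhere
\]
\end{proof}

\subsection{A maximal inequality}

Let $\varepsilon_1,\varepsilon_2,\ldots$ be independent uniform random signs, independent of
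everything else, and let $|\cdot|$ denote the euclidean norm. We begin with a version of
Kolmogorov's chaining argument.

\begin{lemma}\label{lem:chain}
For $1\le i\le L$ and $k_0\le k\le k_1$ let $x_i(k)$ be vectors of the same dimension whose
coordinates are nonnegative and nonincreasing in $k$. Then
\[
   E\max_{k_0\le k\le k_1}\Bigl|\sum_{i=1}^L\varepsilon_ix_i(k)\Bigr|^{20}
   \le K\Bigl(\sum_{i=1}^L|x_i(k_0)|^2\Bigr)^{10}.
\]
\end{lemma}

\begin{proof}
Let $X(k):=\sum_i\varepsilon_ix_i(k)$ and $\phi(k):=\sum_i|x_i(k)|^2$. We may assume that
$\phi(k_0)=1$. As $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$, the Khintchine--Kahane
inequality~\cite[Theorem~4.7]{LT} gives
\[
   E|X(k)|^{20}\le K,\qquad E|X(k)-X(l)|^{20}\le K|\phi(k)-\phi(l)|^{10}.
\]
For $j\ge0$ let $k^{(j)}$ be the least index $l$ with
$\lfloor2^j\phi(l)\rfloor=\lfloor2^j\phi(k)\rfloor$. As $k$ varies, $k^{(0)}$ takes at most two
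values and the pair $(k^{(j)},k^{(j+1)})$ takes at most $2^{j+1}+1$ values. Further,
$|\phi(k^{(j)})-\phi(k^{(j+1)})|\le2^{-j}$, and $X(k^{(j)})=X(k)$ for large $j$. Hence
\[
   \bigl(E\max_k|X(k)|^{20}\bigr)^{1/20}\le K+K\sum_{j\ge0}(2^{j+1}+1)^{1/20}\,2^{-j/2}\le K.
   \qedhere
\]
\end{proof}

In the next lemma the patterns are grouped according to the size of $s(\sigma)$. Within a group,
patterns of different lengths are matched by stretching their longest run.

\begin{lemma}\label{lem:block}
Let $a$ be a power of $2$, let $\pi_1,\ldots,\pi_L\in\bS_{4a}$, and let $Q_S(\pi)$ be the sum of
$t(\pi,\sigma)$ over all $\sigma\in\bS_a$ with $s(\sigma)<2S$. Then
\[
   E\max_{a\le k<2a}\Bigl|\sum_{i=1}^L\varepsilon_i\,t(\pi_i,\cdot)\Bigr|_{k,2}
   \le K\sum_{S\in\{1,2,4,\ldots\}}S^{-1/20}\Bigl(\sum_{i=1}^LQ_S(\pi_i)\Bigr)^{1/2}.
\]
In particular, the left hand side is at most $K\sqrt L$.
\end{lemma}

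\begin{proof}
Fix $S$, let $\bS_{k,S}:=\{\sigma\in\bS_k:S\le s(\sigma)<2S\}$, and let $\Gamma(k)$ be the
euclidean norm of the restriction of $\sum_i\varepsilon_it(\pi_i,\cdot)$ to $\bS_{k,S}$. By the
triangle inequality it suffices to bound $E\max_k\Gamma(k)$ by the corresponding term on the right.
For $a\le k<2a$, Lemma~\ref{lem:pack}, \eqref{eq:CK} and~\eqref{eq:smono} give
\begin{equation}\label{eq:level}
   \sum_{\sigma\in\bS_{k,S}}t(\pi_i,\sigma)^2
   \le KS^{-1/5}\sum_{\sigma\in\bS_{k,S}}t(\pi_i,\sigma)\le KS^{-1/5}Q_S(\pi_i).
\end{equation}
We claim that $\{a,\ldots,2a-1\}$ can be divided into at most $8S$ intervals $I$ such that
\begin{equation}\label{eq:cell}
   E\max_{k\in I}\Gamma(k)^{20}\le K\Bigl(S^{-1/5}\sum_{i=1}^LQ_S(\pi_i)\Bigr)^{10}.
\end{equation}
Summing over the intervals and taking the 20th root then produces the required factor
$S^{1/20-1/10}$. If $a\le8S$ we use single points as intervals, and~\eqref{eq:cell} follows
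from~\eqref{eq:level} and Lemma~\ref{lem:chain}.

Let $a>8S$ and $k\ge a$. Each $\sigma\in\bS_{k,S}$ has a unique longest run, with more than $3k/4$
points. Let $\sigma^+$ be obtained by inserting one more point into the interior of this run. This
creates or destroys no bond outside the run. The same is true if an interior point of a run is
deleted: if that point lies vertically between two horizontally adjacent points, then so does one
of its two neighbors in the run. Hence $\sigma\mapsto\sigma^+$ preserves $s$ and is a bijection from
$\bS_{k,S}$ to $\bS_{k+1,S}$. Moreover, by~\eqref{eq:CK},
\[
   t(\pi_i,\sigma)\ge t(\pi_i,\sigma^+)\,t(\sigma^+,\sigma)
   \ge t(\pi_i,\sigma^+)\,\frac{\ell(\sigma)+1}{k+1}\ge\lambda\,t(\pi_i,\sigma^+),
   \qquad\lambda:=1-\frac{2S}{a}.
\]
We now use $S$ intervals with $a/S$ elements each. If $k_0$ is the least element of such an interval
$I$ then, with $\sigma^{+j}$ the result of $j$ insertions, Lemma~\ref{lem:chain} applies to
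\[
   x_i(k):=\bigl(\lambda^{k-k_0}\,t(\pi_i,\sigma^{+(k-k_0)})\bigr)_{\sigma\in\bS_{k_0,S}},
   \qquad k\in I.
\]
We have $|\sum_i\varepsilon_ix_i(k)|=\lambda^{k-k_0}\Gamma(k)$ and
$\lambda^{k-k_0}\ge\lambda^{a/S}\ge e^{-4}$. Together with~\eqref{eq:level} this
proves~\eqref{eq:cell}.
\end{proof}

\begin{proposition}\label{prop:max}
There is an absolute constant $K$ such that, for every $n$ and for a sample of size $n$ from any
copula,
\[
   E\,\sum_{j=0}^\infty\ \max_{2^j\le k<2^{j+1}}Y_{n,k}\;\le\;K.
\]
\end{proposition}

\begin{proof}
We may take $q=2$. Let $C$ be the copula, and let $\kappa$ be the least $k$ for which each monotone
permutation of length $k$ has probability at most $1/4$. The probability of a monotone pattern is
submultiplicative in its length, as can be seen by splitting the sample into disjoint groups.
Hence, if there is no such $k$, then $C^\bS(12)=1$ or $C^\bS(21)=1$, and $W_n=0$ almost surely. So
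let $\kappa<\infty$.

For $a=2^j$ put $M_a:=\max_{a\le k<2a}Y_{n,k}$. There are at most two values of $a$ with
$n/4<a\le n$, and for these $M_a\le\sqrt8$. For $4a\le n$ we use~\eqref{eq:average} with $N=4a$,
followed by symmetrization. As $n/a\le8L$ we get, for any non-random function $f$,
\begin{equation}\label{eq:symm}
   EM_a\le\frac{K}{\sqrt L}\;E\max_{a\le k<2a}
   \Bigl|\sum_{i=1}^L\varepsilon_i\bigl(t(\pi_i,\cdot)-f\bigr)\Bigr|_{k,2},
\end{equation}
where $\pi_1,\ldots,\pi_L$ are independent copies of $\Pi_{4a}$.

Suppose first that $4a<\kappa$. Some monotone permutation of length $\kappa-1$ has probability
greater than $1/4$. Let $\iota\in\bS_{4a}$ be monotone in the same direction, and let
$r:=\lfloor(\kappa-1)/(4a)\rfloor\ge\kappa/(8a)$. Then $C^\bS(\iota)^r>1/4$, so that
$\bP(\pi_i\ne\iota)\le(\log4)/r\le12a/\kappa$. With $f=t(\iota,\cdot)$ only the indices with
$\pi_i\ne\iota$ contribute to~\eqref{eq:symm}. We condition on the $\pi_i$ and apply the last
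statement of Lemma~\ref{lem:block} twice, to these permutations and to the same number of copies
of~$\iota$. This gives
\begin{equation}\label{eq:small}
   EM_a\le K\,E\bigl(L^{-1}\#\{i:\pi_i\ne\iota\}\bigr)^{1/2}\le K(a/\kappa)^{1/2}.
\end{equation}

Now suppose that $4a\ge\kappa$. A sample of size $a$ contains $r:=\lfloor a/\kappa\rfloor$ disjoint
groups of size $\kappa$. Independently of each other, these fail to be monotone with probability at
least $1/2$, and a group that is not monotone has a point outside any given run of $\Pi_a$. Thus
$s(\Pi_a)-1$ is stochastically at least binomial with parameters $r$ and $1/2$, which implies
$E\,s(\Pi_a)^{-1}\le2/(r+1)\le2\kappa/a$. By Markov's inequality,
\[
   EQ_S(\pi_i)=\bP\bigl(s(\Pi_a)<2S\bigr)\le\min\{1,4S\kappa/a\}\le(4S\kappa/a)^{1/20}.
\]
From~\eqref{eq:symm} with $f=0$, Lemma~\ref{lem:block} and Jensen's inequality we obtain
\begin{equation}\label{eq:large}
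   EM_a\le K\sum_{S\in\{1,2,4,\ldots\}}S^{-1/20}(4S\kappa/a)^{1/40}\le K(\kappa/a)^{1/40}.
\end{equation}
Summed over the respective powers $a$ of $2$, the bounds~\eqref{eq:small} and~\eqref{eq:large} give
two geometric series, and these are bounded independently of $\kappa$.
\end{proof}

\subsection{The weights that work for all copulas}

\begin{theorem}\label{thm:all}
Let $1\le p\le\infty$ and $2\le q\le\infty$. The limit theorem holds at every copula if and only if
\begin{equation}\label{eq:cesaro}
   \bigl\|(w_1,\ldots,w_n)\bigr\|_p=o(\sqrt n)\quad\text{as }n\to\infty.
\end{equation}
This condition is already necessary for the limit theorem to hold at $C^+$, and likewise at $C^-$.
\end{theorem}

\begin{proof}
Let $\delta_j:=2^{-j/2}\|(w_k)_{k<2^{j+1}}\|_p$. Since $|W_n|_{k,q}=k^{-1/2}Y_{n,k}$, the triangle
inequality and Proposition~\ref{prop:max} give
\[
   E\|R_{2^l}W_n\|\le\sum_{j\ge l}\delta_j\,E\max_{2^j\le k<2^{j+1}}Y_{n,k}
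   \le K\sup_{j\ge l}\delta_j,
\]
whatever $n$ and $C_n$ are. Under~\eqref{eq:cesaro} we have $\delta_j\to0$, and
Lemma~\ref{lem:tail} applies.

Conversely, suppose that the limit theorem holds at $C^+$. With $U$ uniformly distributed on the
unit interval, let $C_n$ be the distribution function of $(U,(U-1/n)\bmod1)$. Then
$C_n\toweak C^+$, and for large $n$,
\[
   C_n^\bS(12\ldots k)=(1-1/n)^k+n^{-k}\le 2/3\quad\text{for }n/2<k\le n.
\]
With probability at least $(1-1/n)^n\ge1/4$ the permutation $\Pi_n$ is increasing. On this event
$W_n(12\ldots k)\ge1/(3\sqrt n)$ for all these $k$, so that
\[
   \|R_{\lfloor n/2\rfloor}W_n\|\ge\frac{1}{3\sqrt n}\,\bigl\|(w_k)_{n/2<k\le n}\bigr\|_p.
\]
The left hand side tends to $0$ in probability, hence $\|(w_k)_{n/2<k\le n}\|_p=o(\sqrt n)$. Adding
these estimates for $n,\lfloor n/2\rfloor,\lfloor n/4\rfloor,\ldots$ we arrive
at~\eqref{eq:cesaro}. For $C^-$ we reflect the second coordinate.
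\end{proof}

\begin{remark}
(a) In the Hilbert case~\eqref{eq:cesaro} reads $n^{-1}\sum_{k\le n}w_k^2\to0$. For the supremum
norm it is equivalent to $w_n=o(\sqrt n)$, and for $p=1$ it reads $\sum_{k\le n}w_k=o(\sqrt n)$.

(b) Proposition~\ref{prop:max} contains a bound of Dvoretzky--Kiefer--Wolfowitz type for the
expected maximal error. For all $n$ and all copulas $C$,
\[
   E\max_{|\sigma|\le n}\frac{|T_n(\sigma)-C^\bS(\sigma)|}{\sqrt{|\sigma|}}\le\frac{K}{\sqrt n}.
\]

(c) Some restriction on $q$ is needed. For the independence copula and $k=\lceil3\sqrt n\rceil$ at
most $\binom nk=o(k!)$ of the $k!$ equally likely patterns occur in $\Pi_n$, so that
$|W_n|_{k,1}\to2/3$. Thus the limit theorem fails for $q=1$, $p=\infty$ and $w_k\equiv1$,
although~\eqref{eq:cesaro} holds.
\end{remark}

\section{The rank of the limit process}\label{sec:rank}

Divide the unit interval in two ways into finitely many closed intervals, $I_i$ and $J_i$, such that
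$I_i$ and $J_i$ have the same positive length, and select one diagonal in each square
$I_i\times J_i$. The copula that is concentrated on these diagonals is a \emph{shuffle} (of $C^+$);
see~\cite{MST}. Two of the diagonals can meet only at a corner where they continue each other, and
then they can be merged. The support of a shuffle therefore consists of $d+1$ disjoint closed
segments for some $d\ge 0$, and we put $d(C):=d$. If $C$ is not a shuffle we put $d(C):=\infty$.
Clearly, $d(C)=0$ only for $C^+$ and $C^-$. The pattern of a sample from a shuffle is determined by
its \emph{count vector}, which lists the number of points on each segment.

By the rank of $\rho_C$ we mean the supremum of the ranks of the covariance matrices
$(\rho_C(\sigma,\tau))_{|\sigma|,|\tau|\le k}$, $k\in\bN$.

\begin{theorem}\label{thm:rank}
For every copula $C$ the rank of $\rho_C$ is equal to $d(C)$. In particular, $W_C$ vanishes almost
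surely if and only if $C\in\{C^+,C^-\}$.
\end{theorem}

\begin{proof}
Let $\mu=\mu_C$ and let $\cG$ be the closed linear span of the functions $g_\sigma$ in $L^2(\mu)$.
It contains the constants, as $g_\sigma\equiv1$ for $|\sigma|=1$, so that the rank is $\dim\cG-1$.

We first show that, for every continuously differentiable $\phi$ on the unit square, $\cG$ contains
the function
\[
   A\phi(x,y):=\phi(x,y)+\int\bigl(\partial_1\phi(u,v)\,1(x<u)
                 +\partial_2\phi(u,v)\,1(y<v)\bigr)\,\mu(du,dv).
\]
For $\phi(x,y)=x^iy^j$ we use the kernel that represents the corresponding moment of $\mu$, as
in~\cite[Section~2.1]{BFW}. This is the function of $(x_0,y_0),\ldots,(x_{i+j},y_{i+j})$ that
indicates whether $x_1,\ldots,x_i<x_0$ and $y_{i+1},\ldots,y_{i+j}<y_0$. In the absence of ties its
sum over all orderings of the arguments depends only on their pattern, and is thus a linear
combination of kernels $h_\sigma$. If all arguments but one in this sum are integrated with respect
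to $\mu$, the result is $(i+j)!\,A\phi$. Hence $A\phi\in\cG$ for polynomials, and the general case
follows as these are dense in the $C^1$-norm.

Let $C$ be a shuffle with $d+1$ segments. Each $g_\sigma$ is constant on each segment, so
$\dim\cG\le d+1$. If $\phi$ is equal to $1$ near one segment and to $0$ near all others, then its
gradient vanishes on the support of $\mu$, and $A\phi$ is $\mu$-almost everywhere the indicator of
that segment. Hence $\dim\cG=d+1$.

It remains to show that $C$ is a shuffle if $\dim\cG<\infty$. As $C$ is Lipschitz continuous, the
function
\[
   \psi_{u,v}(x,y):=1(x<u,\,y<v)-\partial_1C(u,v)\,1(x<u)-\partial_2C(u,v)\,1(y<v)
\]
is defined for Lebesgue almost all $(u,v)$. (For smooth $C$ it is the influence function of the
empirical copula, see~\cite{FRW}.) For continuous $f$ and
$\phi(x,y)=\int_x^1\int_y^1f(u,v)\,dv\,du$, Fubini's theorem gives
\[
   A\phi(x,y)=\int_0^1\!\!\int_0^1f(u,v)\,\psi_{u,v}(x,y)\,du\,dv.
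\]
Here we used that $\partial_1C(\cdot,v)$ is a density of $\mu(\,\cdot\times[0,v])$, and the
analogous fact for $\partial_2 C$. Taking inner products with the elements of a countable dense
subset of $\cG^\perp$ we find that $\psi_{u,v}\in\cG$ for all $(u,v)$ in a set $\Omega$ of full
Lebesgue measure. The span of these functions is generated by finitely many of them. The lines
through the corresponding points $(u,v)$ form a finite grid, and \emph{every} $\psi_{u,v}$ with
$(u,v)\in\Omega$ is $\mu$-almost everywhere constant on each cell of this grid.

Let $Q$ be a cell with $\mu(Q)>0$, and let $I\times J$ be the smallest closed rectangle that carries
the restriction of $\mu$ to $Q$. Its sides have positive lengths $|I|$ and $|J|$. Let
$(u,v)\in\Omega$ with $u$ in the interior of $I$, so that $Q$ has mass on both sides of $u$. If
$v<\min J$ then $\psi_{u,v}=-\partial_1C(u,v)1(x<u)$ on $I\times J$, which forces
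$\partial_1C(u,v)=0$. If $v>\max J$ we similarly get $\partial_1C(u,v)=1$. Integrating over $u\in I$
we see that the strip $I\times[0,1]$ has no mass below or above $I\times J$. The same argument
applies to $[0,1]\times J$, hence $|I|=\mu(Q)=|J|$. Thus $\mu$ is concentrated on finitely many
squares whose projections divide both axes, and on each of these it is a rescaled version of the
measure of some copula~$C_Q$.

The alternating sum of the values of $\psi_{u,v}$ on the four quadrants at $(u,v)$ is $1$, so these
values are not all equal. For $(u,v)\in\Omega$ one of the quadrants must therefore meet $Q$ in a
$\mu$-null set. This means that at almost every point, and by continuity at every point, $C_Q$
agrees with $C^+$ or with $C^-$. As $C^-<C^+$ on the connected set $(0,1)^2$ it follows that
$C_Q=C^+$ or $C_Q=C^-$. Hence $C$ is a shuffle.
\end{proof}

\section{Optimal weights for a given copula}\label{sec:local}

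Theorem~\ref{thm:all} gives the exact condition at $C^+$ and $C^-$. In this section we fix a copula
$C$ with $d(C)\ge1$ and write $\mu=\mu_C$. Constants may now depend on $C$ and on the exponents, but
not on sample sizes or pattern lengths.

\subsection{Anti-concentration}

Let $\Delta(\nu,\nu')$ be the supremum of $|\int f\,d\nu-\int f\,d\nu'|$ over all $1$-Lipschitz
functions $f$ with $|f|\le1$. This metrizes weak convergence of probability measures on the unit
square, and its balls are convex. For a finite set $x$ of points, $\nu_x$ denotes the uniform
distribution on $x$.

\begin{lemma}\label{lem:anti}
Let $d$ be an integer with $1\le d\le d(C)$. There are $\eta\in(0,1/2]$ and $K$ with the following
property. If $x\subset[0,1]^2$ is a set of $n$ points without ties, with pattern $\pi$ and
$\Delta(\nu_x,\mu)\le\eta$, then
\[
   t(\pi,\sigma)\le K(m+1)^{-d/2}\quad\text{for all }0\le m\le\eta n,\ \sigma\in\bS_{n-m}.
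\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rank} there are patterns $\tau_1,\ldots,\tau_d$, of lengths $l_1,\ldots,l_d$,
such that $g:=(g_{\tau_1},\ldots,g_{\tau_d})$ has a nonsingular covariance matrix under $\mu$. For a
probability measure $\nu$ on the unit square let
\[
   \Phi(\nu):=\Bigl(\frac1{l_i}\int h_{\tau_i}\,d\nu^{\otimes l_i}\Bigr)_{i=1}^d,\qquad
   G(z,\nu):=\Bigl(\int h_{\tau_i}(z,\cdot)\,d\nu^{\otimes(l_i-1)}\Bigr)_{i=1}^d.
\]
The kernels are bounded, and they are continuous outside the set of arguments with ties, which is a
null set for $\delta_z\otimes\mu^{\otimes(l_i-1)}$. Hence $G(z_j,\nu_j)\to g(z)$ whenever
$z_j\to z$ and $\nu_j\toweak\mu$. It follows that $g$ is continuous and, by compactness, that
$G(\cdot,\nu)\to g$ uniformly as $\nu\toweak\mu$.

The image of the support of $\mu$ under $g$ contains affinely independent vectors
$a_0,\ldots,a_d$. Choose $\epsilon>0$ such that
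\begin{equation}\label{eq:affine}
   \Bigl|\sum_{i=0}^du_ia_i\Bigr|\ge3\epsilon\sum_{i=0}^d|u_i|
   \quad\text{whenever }\sum_{i=0}^du_i=0.
\end{equation}
The sets $B_i:=\{z:|g(z)-a_i|<\epsilon\}$, $0\le i\le d$, are disjoint, relatively open and of
positive measure. Let $B_{d+1}$ be the rest of the square. We choose $\eta\le1/2$ so small that
$\Delta(\nu,\mu)\le3\eta$ implies $|G(\cdot,\nu)-g|\le\epsilon$ and $\nu(B_i)\ge\mu(B_i)/2$ for
$i\le d$.

Let $1\le m\le\eta n$ and $k:=n-m$; the case $m=0$ is trivial. Every $k$-subset $y$ of $x$ satisfies
$\Delta(\nu_y,\mu)\le\eta+2m/n\le3\eta$, and $\Phi(\nu_y)$ depends on $y$ only through its pattern.
For two such subsets, differentiation along the segment from $\nu_y$ to $\nu_{y'}$ gives
\begin{equation}\label{eq:diff}
   k\bigl(\Phi(\nu_{y'})-\Phi(\nu_y)\bigr)
   =\sum_{z\in y'\setminus y}\bar G(z)-\sum_{z\in y\setminus y'}\bar G(z),
\end{equation}
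where $\bar G(z):=\int_0^1G(z,(1-\theta)\nu_y+\theta\nu_{y'})\,d\theta$. On $B_i$, $i\le d$, we
have $|\bar G-a_i|\le2\epsilon$.

We generate a uniformly chosen $k$-subset of $x$ as follows. Put each class $x\cap B_i$, of size
$n_i$, into uniformly random order. Independently choose $j=(j_0,\ldots,j_{d+1})$ according
to~\eqref{eq:hyp}, and delete the first $j_i$ points of the $i$th class, for all $i$. Fix the
orders, and let $y,y'$ result from vectors $j\ne j'$ with $j_{d+1}=j'_{d+1}$. With $u_i:=j_i-j_i'$
the right hand side of~\eqref{eq:diff} differs from $\sum_{i\le d}u_ia_i$ by at most
$2\epsilon\sum_{i\le d}|u_i|$. By~\eqref{eq:affine} it is not zero, so $y$ and $y'$ have different
patterns. For each value of $j_{d+1}$ there is thus at most one vector $j$ that leads to $\sigma$.
As $n_i\ge cn$ for $i\le d$, \eqref{eq:bin} and~\eqref{eq:hyp} yield
\[
   t(\pi,\sigma)\le\sum_{j_{d+1}}b(j_{d+1};n_{d+1},m/n)\,\frac{Km^{-(d+1)/2}}{c\,m^{-1/2}}
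   \le Km^{-d/2}.\qedhere
\]
\end{proof}

This leads to upper bounds for $Y_{n,k}$ that are uniform near $C$, and that have the correct order
for shuffles. We put
\[
   e_{n,k}:=\min\{k,\,n-k+1\},\qquad \beta(d,q):=\frac d2\Bigl(1-\frac1q\Bigr).
\]

\begin{proposition}\label{prop:order}
{\rm(a)} Let $d$ be an integer with $1\le d\le d(C)$, and let $2\le q,r<\infty$. There are $K$ and a
neighborhood of $C$ such that, for samples from any copula $D$ in this neighborhood and all
$k\le n$,
\[
   \max_{\sigma\in\bS_k}D^\bS(\sigma)\le Kk^{-d/2},\qquad
   \bigl(EY_{n,k}^r\bigr)^{1/r}\le K\,e_{n,k}^{-\beta(d,q)}.
\]

{\rm(b)} Let $d=d(C)<\infty$ and $2\le q\le\infty$. There are $c>0$ and $k_0$ such that, for samples
from $C$,
\[
   \bP\bigl(Y_{n,k}\ge c\,e_{n,k}^{-\beta(d,q)}\bigr)\ge\tfrac12\quad\text{for all }k_0\le k\le n.
\]
\end{proposition}

\begin{proof}
We write $\beta=\beta(d,q)$ and note that $|f|_{k,q}\le|f|_{k,\infty}^{1-1/q}$ if $f$ is a
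probability mass function on $\bS_k$.

(a) Let $\eta$ be as in Lemma~\ref{lem:anti} and let $\Delta(\mu_D,\mu)\le\eta/2$. The test
functions that define $\Delta$ are totally bounded in the supremum norm. Applying Hoeffding's
inequality to a finite net we see that, uniformly in $D$, the empirical measure of $N$ observations
is within distance $\eta$ of $\mu$ with probability at least $1-Ke^{-cN}$. For
$k\le N\le k+\eta k$ the lemma therefore gives
\[
   E|T_N|_{k,\infty}\le K(N-k+1)^{-d/2},\qquad
   \bigl(E|T_N|_{k,q}^r\bigr)^{1/r}\le K(N-k+1)^{-\beta}.
\]
With $N=k+\lfloor\eta k\rfloor$ and $D^\bS(\sigma)=ET_N(\sigma)$ we get the first assertion. For the
second we take $N=\min\{n,k+\lfloor\eta k\rfloor\}$ in~\eqref{eq:average}. Then
$N-k+1\ge\eta\,e_{n,k}$ and $L\ge n/(4k)$. As $\ell^q$ has type~$2$, symmetrization and the
Khintchine--Kahane inequality give
\[
   \Bigl(E\Bigl\|\sum_{i=1}^L(X_i-EX_i)\Bigr\|_q^r\Bigr)^{1/r}
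   \le K\sqrt L\,\bigl(E\|X_1\|_q^r\bigr)^{1/r}
\]
for independent and identically distributed random vectors $X_i$, with $K$ depending only on $q$ and
$r$; see~\cite[Chapters~4 and~9]{LT}. Applying this to the restrictions of $t(\pi_i,\cdot)$ to
$\bS_k$ completes the proof of (a).

(b) Given the sample, the count vector of a uniformly chosen $k$-subset has $d+1$ coordinates with
fixed sum, each with variance at most $n-k$. By Chebyshev's inequality, $T_n$ gives mass at least
$1/2$ to a set of at most $K(n-k+1)^{d/2}$ elements of $\bS_k$. H\"older's inequality yields
$|T_n|_{k,q}\ge c(n-k+1)^{-\beta}$, whereas $|C^\bS|_{k,q}\le Kk^{-\beta}$ by the first assertion
in (a). Hence there is a $\delta\in(0,1)$ such that $Y_{n,k}\ge c\,e_{n,k}^{-\beta}$ almost surely
if $n-k+1\le\delta k$.

In the remaining case $e_{n,k}\ge\delta k$, and it is enough to show that $Y_{n,k}\ge ck^{-\beta}$
with probability at least $1/2$. Choose $\tau$ with $\rho_C(\tau,\tau)>0$, and for $k\ge|\tau|$ let
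$\xi(\sigma):=\sqrt k\,(t(\sigma,\tau)-C^\bS(\tau))$, $\sigma\in\bS_k$. By~\eqref{eq:CK},
\begin{equation}\label{eq:test}
   \sqrt{n/k}\sum_{\sigma\in\bS_k}\xi(\sigma)\bigl(T_n(\sigma)-C^\bS(\sigma)\bigr)
   =\sqrt n\,\bigl(T_n(\tau)-C^\bS(\tau)\bigr).
\end{equation}
The right hand side has a nondegenerate normal limit. For suitable $\gamma>0$ and $k_0\ge|\tau|$ its
absolute value exceeds $2\gamma$ with probability at least $3/4$, for all $n\ge k_0$.

For $\Lambda\ge1$ let $B$ be the set of those $\sigma\in\bS_k$ with $|\xi(\sigma)|\le\Lambda$ that
arise from a count vector whose coordinates are all within $\Lambda\sqrt k$ of their expected values
under $C$. Then $\#B\le(3\Lambda\sqrt k)^d$. From~\eqref{eq:average}, with $k$ in place of $n$ and
$N=|\tau|$, we get $E\xi(\Pi_k)^4\le K$, and Chebyshev's inequality gives
$\bP(\Pi_k\notin B)\le K/\Lambda^2$. By~\eqref{eq:average} with $N=k$ and the Cauchy--Schwarz
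inequality, the contribution of the patterns outside $B$ to the left hand side of~\eqref{eq:test}
has second moment at most
\[
   2E\bigl(\xi(\Pi_k)^2\,1(\Pi_k\notin B)\bigr)\le K/\Lambda.
\]
We fix $\Lambda$ so large that this contribution is at most $\gamma$ in absolute value with
probability at least $3/4$. With probability at least $1/2$ the contribution of $B$ is then at least
$\gamma$ in absolute value, and H\"older's inequality gives
$\gamma\le\Lambda(\#B)^{1-1/q}\,Y_{n,k}\le Kk^{\beta}\,Y_{n,k}$.
\end{proof}

\subsection{The weights that work at a given copula}

\begin{theorem}\label{thm:local}
Let $C\notin\{C^+,C^-\}$, $1\le p\le\infty$, $2\le q\le\infty$, and let
$\beta:=\beta(d(C),q)\in(0,\infty]$.

{\rm(a)} If $p\beta>1$, in particular if $C$ is not a shuffle or if $p=\infty$, then the limit
theorem holds at $C$ if and only if $w_n=o(\sqrt n)$.

{\rm(b)} If $p\beta\le1$ and $q<\infty$, then the limit theorem holds at $C$ if and only if
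\begin{equation}\label{eq:two}
   \sum_{k=1}^\infty\frac{w_k^p}{k^{p/2+p\beta}}<\infty\qquad\text{and}\qquad
   \lim_{n\to\infty}\frac1{n^{p/2}}\sum_{k=1}^n\frac{w_k^p}{(n-k+1)^{p\beta}}=0.
\end{equation}

In both cases the conditions are already necessary for~\eqref{eq:FCLT} with $C_n\equiv C$ and
$k_n=n$.
\end{theorem}

\begin{proof}
We start with the case that $p$ is finite, where
\begin{equation}\label{eq:norm}
   \|R_mW_n\|^p=\sum_{m<k\le n}w_k^p\,k^{-p/2}\,Y_{n,k}^p.
\end{equation}
For $0<\beta'<\infty$ let $A_{m,n}(\beta'):=\sum_{m<k\le n}w_k^pk^{-p/2}e_{n,k}^{-p\beta'}$. We
claim that
\begin{equation}\label{eq:A}
   \lim_{m\to\infty}\limsup_{n\to\infty}A_{m,n}(\beta')=0
\end{equation}
is equivalent to~\eqref{eq:two} with $\beta'$ in place of $\beta$. Indeed, the terms of
$A_{m,n}(\beta')$ with $k\le(n+1)/2$ are terms of the series in~\eqref{eq:two}, and the others are
at most $2^{p/2}$ times the corresponding terms of the second expression. Thus~\eqref{eq:two}
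implies~\eqref{eq:A}. Conversely, $\limsup_nA_{m,n}(\beta')$ dominates the tail of the series, and
the second expression is at most $A_{m,n}(\beta')+n^{-p/2}\sum_{k\le m}w_k^p$.

(b) By~\eqref{eq:norm} and Proposition~\ref{prop:order}\,(a) with $r=\max\{p,2\}$ we have
$E\|R_mW_n\|^p\le KA_{m,n}(\beta)$ as soon as $C_n$ is close to $C$. In view of
Lemma~\ref{lem:tail} this proves sufficiency. For necessity let $C_n\equiv C$ and $k_0\le m<n$. By
Proposition~\ref{prop:order}\,(b) we have $\|R_mW_n\|^p\ge cA_{m,n}(\beta)V$, where $V$ is a convex
combination of indicators of events with probability at least $1/2$. From $0\le V\le1$ and
$EV\ge1/2$ we get $\bP(V\ge1/4)\ge1/3$. Hence~\eqref{eq:tail} implies~\eqref{eq:A} for $\beta$, and
with it~\eqref{eq:two}.

(a) Suppose that $w_n=o(\sqrt n)$, so that also $\max_{k\le n}w_k=o(\sqrt n)$. If $p=\infty$ then
Theorem~\ref{thm:all} applies. Otherwise choose an integer $d'\le d(C)$ and a finite $q'\in[2,q]$
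such that $\beta':=\beta(d',q')$ satisfies $p\beta'>1$. As $\sum_kk^{-p\beta'}$ converges,
\eqref{eq:two} holds for $\beta'$. Since $|\cdot|_{k,q}\le|\cdot|_{k,q'}$ we obtain
$E\|R_mW_n\|^p\le KA_{m,n}(\beta')$ for large $n$, and we conclude as before.

Conversely, let $C_n\equiv C$. We have $T_n(\Pi_n)=1$, and $C^\bS(\Pi_n)\le1/2$ for large $n$ by
Proposition~\ref{prop:order}\,(a). Thus $\|R_{n-1}W_n\|\ge w_n/(2\sqrt n)$, and~\eqref{eq:tail}
forces $w_n=o(\sqrt n)$.
\end{proof}

In the Hilbert case Theorems~\ref{thm:all} and~\ref{thm:local} together cover every copula and every
sequence of weights. Table~\ref{tab:hilbert} shows the outcome. In particular, the limit theorem
holds in the unweighted space $\ell^2(\bS)$ at all copulas except $C^+$ and $C^-$.

\begin{table}[ht]
\centering
\caption{Necessary and sufficient conditions for the limit theorem at $C$ if
$\|f\|^2=\sum_\sigma w_{|\sigma|}^2f(\sigma)^2$}\label{tab:hilbert}
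\medskip
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{clc}
 $d(C)$ & condition & for $w_k^2=k^a$\\ \hline
 $0$ & $\sum_{k\le n}w_k^2=o(n)$ & $a<0$\\
 $1$ & $\sum_kw_k^2k^{-3/2}<\infty$ and $\sum_{k\le n}w_k^2(n-k+1)^{-1/2}=o(n)$ & $a<1/2$\\
 $2$ & $\sum_kw_k^2k^{-2}<\infty$ and $\sum_{k\le n}w_k^2(n-k+1)^{-1}=o(n)$ & $a<1$\\
 $3,4,\ldots,\infty$ & $w_n^2=o(n)$ & $a<1$
\end{tabular}
\end{table}

\begin{remark}
(a) The condition $w_n=o(\sqrt n)$ is caused by the longest patterns. If $k_n\le(1-\delta)n$ for
some $\delta>0$, then $e_{n,k}\ge\delta k$ for all $k\le k_n$. If in addition $C$ is not a shuffle,
then Proposition~\ref{prop:order}\,(a) is available for every $d$, and Lemma~\ref{lem:tail} shows
that~\eqref{eq:FCLT} holds for all weights of polynomial growth.

(b) Theorem~\ref{thm:local} leaves out the mixed norms with $q=\infty$ at shuffles with
$p\,d(C)\le2$. The proof shows that~\eqref{eq:two} is still necessary there, but we have not proved
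that it is sufficient. Also, our necessary conditions refer to weights that depend only on the
length. The sufficient conditions carry over, by the continuous mapping theorem, to any weights on
$\bS$ that are dominated by such weights.
\end{remark}

\section{Nonparametric tests}\label{sec:tests}

By Theorem~\ref{thm:rank} the nondegeneracy assumption in~\cite[Theorems~5--7]{BG} excludes only
$C^+$ and $C^-$. Moreover, long patterns can be given much more weight in the test statistics. We
record this for the hypothesis $C=C_0$ and the Cram\'er--von Mises type statistic
\[
   {\rm CvM}_n:=n\sum_{k=1}^{k_n}\frac{w_k^2}{k^2}\sum_{\sigma\in\bS_k}
   \bigl(T_n(\sigma)-C_0^\bS(\sigma)\bigr)^2,
\]
where $k_n\le n$ and $k_n\to\infty$. For $\alpha\in(0,1)$ let $c_{n,\alpha}$ be its upper $\alpha$
quantile under $C_0$.

\begin{proposition}
Let $C_0\notin\{C^+,C^-\}$, and let the weights satisfy the condition for $d(C_0)$ in
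Table~\ref{tab:hilbert}; for example, let $w_k\equiv1$. Then $\bP({\rm CvM}_n>c_{n,\alpha})$ tends
to $\alpha$ if the sample is from $C_0$, and to $1$ if it is from any other copula.
\end{proposition}

\begin{proof}
We argue as in~\cite[Theorem~5]{BG}. Under the hypothesis, Theorem~\ref{thm:local} gives
${\rm CvM}_n\todistr\|W_{C_0}\|^2$. The limit is a linear combination of independent $\chi_1^2$
variables with positive coefficients, and by Theorem~\ref{thm:rank} it has $d(C_0)\ge1$ terms. Its
distribution function is therefore continuous, and strictly increasing on $[0,\infty)$. Hence
$c_{n,\alpha}$ converges to the corresponding quantile of the limit, and the first statement
follows. If the sample is from $C\ne C_0$ then $C^\bS(\sigma)\ne C_0^\bS(\sigma)$ for some $\sigma$,
see~\cite[Lemma~5.1]{Hopp}, and the term of ${\rm CvM}_n$ that belongs to $\sigma$ tends to infinity
in probability.
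\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L.~Baringhaus and R.~Gr\"ubel. Pattern-based tests for two-dimensional copulas.
arXiv:2605.13710, 2026.

\bibitem{Bill} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York,
1999.

\bibitem{BFW} J.~Borga, V.~F\'eray and P.~Winkler. Permutons. arXiv:2611.12104, 2026.

\bibitem{DR} C.~DiCiccio and J.~Romano. CLT for $U$-statistics with growing dimension.
\emph{Statist. Sinica} 32 (2022), 323--344.

\bibitem{Erdos} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51
(1945), 898--902.

\bibitem{FMN} V.~F\'eray, P.-L.~M\'eliot and A.~Nikeghbali. Graphons, permutons and the Thoma
simplex: three mod-Gaussian moduli spaces. \emph{Proc. Lond. Math. Soc.} 121 (2020), 876--926.

\bibitem{FRW} J.-D.~Fermanian, D.~Radulovi\'c and M.~Wegkamp. Weak convergence of empirical copula
processes. \emph{Bernoulli} 10 (2004), 847--860.

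\bibitem{Hoeff48} W.~Hoeffding. A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{Hoeff63} W.~Hoeffding. Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Homberger} C.~Homberger. Counting fixed-length permutation patterns. arXiv:1211.7117, 2012.

\bibitem{Hopp} C.~Hoppen, Y.~Kohayakawa, C.\,G.~Moreira, B.~R\'ath and R.\,M.~Sampaio. Limits of
permutation sequences. \emph{J. Combin. Theory Ser. B} 103 (2013), 93--113.

\bibitem{JNZ} S.~Janson, B.~Nakamura and D.~Zeilberger. On the asymptotic statistics of the number
of occurrences of multiple permutation patterns. \emph{J. Comb.} 6 (2015), 117--143.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, Berlin,
1991.

\bibitem{Lubell} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory} 1 (1966),
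299.

\bibitem{Maga} B.~Maga. On the sampling entropy of permutons. arXiv:2503.18518, 2025.

\bibitem{McS} P.\,R.\,W.~McNamara and E.~Steingr\'{\i}msson. On the topology of the permutation
pattern poset. \emph{J. Combin. Theory Ser. A} 134 (2015), 1--35.

\bibitem{MST} P.~Mikusi\'nski, H.~Sherwood and M.\,D.~Taylor. Shuffles of Min. \emph{Stochastica} 13
(1992), 61--74.

\bibitem{Minsker} S.~Minsker. $U$-statistics of growing order and sub-Gaussian mean estimators with
sharp constants. arXiv:2202.11842, 2022.

\bibitem{Ueltzen} R.~Ueltzen. Characterizing graphs with high inducibility. arXiv:2411.17362, 2024.

\end{thebibliography}

\end{document}
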